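# Menger's theorem for countable graphs is equivalent to ATR₀

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the logical strength of Menger's theorem for countable graphs, in the structural form conjectured by Erdős and proved by Aharoni. Over $\mathsf{RCA}_0$ it is equivalent to $\mathsf{ATR}_0$. This settles a problem left open by Shafer and improves the upper bound of Towsner. We also prove in $\mathsf{ATR}_0$ Steffens' characterisation of the countable graphs with a perfect matching, meeting the lower bound of Flood, Jura, Levin and Markkanen.

The usual proof of Menger's theorem starts from a maximal wave, which $\mathsf{ATR}_0$ cannot supply. Much as in Das and Melgaard's treatment of closure ordinals, we use only those approximants of this object that are available internally, and let a collection principle do the work of maximality.

## 1 Introduction

*Infinite matching theory* asks which min-max theorems of finite combinatorics persist in infinite graphs. An equality of cardinals says little there, so Erdős proposed a structural form of Menger's theorem: for any sets $A,B$ of vertices there should be a family of disjoint $A$–$B$ paths, and an $A$–$B$ separator consisting of one vertex from each path. For countable bipartite graphs this is König's duality theorem, due to Podewski and Steffens [10]. Aharoni [1] proved it for all countable graphs, and Aharoni and Berger [2] for all graphs. In a similar spirit, Steffens [14] characterised the countable graphs that have a perfect matching.

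These proofs are transfinite, and reverse mathematics measures how far that is unavoidable. For König's theorem the answer is known: Aharoni, Magidor and Shore [3] derived $\mathsf{ATR}_0$ from it, and Simpson [12] proved it in $\mathsf{ATR}_0$. For Menger's theorem a gap has remained. Shafer [11] proved it in $\Pi^1_1\text{-}\mathsf{CA}_0$, showed that the stronger statement given by his proof is equivalent to $\Pi^1_1\text{-}\mathsf{CA}_0$, and left open whether $\mathsf{ATR}_0$ suffices for the theorem itself. Towsner [16] lowered the upper bound to $\mathsf{TLPP}_0$, which lies strictly between these theories (see also [15]). For Steffens' theorem the gap is wider. Flood, Jura, Levin and Markkanen [7] showed that it implies $\mathsf{ATR}_0$, while their upper bound is at the level of $\Pi^1_2$-comprehension.

We close both gaps: **Menger's theorem for countable graphs, directed or undirected, is provable in $\mathsf{ATR}_0$, and so is Steffens' theorem.** Each is therefore equivalent to $\mathsf{ATR}_0$.

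Our method has a parallel in cyclic proof theory. Das and Melgaard [5] verify proofs about inductive definitions inside second-order arithmetic, where the relevant closure ordinals are too large to be handled by explicit notations. They take the union of all approximants along the ordinals that the theory itself recognises. A *collection* principle, bounding countably many witnesses at once, then shows that this union is the required fixed point. A maximal wave is also the limit of a transfinite process, and we replace it by the union of the waves in an internal model with collection.

The difficulty is that our union need not be maximal and need not belong to the model, so collection does not apply to statements that mention it. Simpson [12] overcame this for bipartite graphs, and we build on his use of $\omega$-models. Longer paths bring a further obstacle: the combinatorial argument grows a tree by asking infinitely many $\Pi^1_1$ questions, and this tree is also outside the model. We collect witnesses in advance for every finite way in which the tree could grow, and only then grow it, inside the model.

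Section 2 introduces the theories and the combinatorial notions. Section 3 gives two arithmetical constructions on waves, and Section 4 proves Menger's theorem. Section 5 treats perfect matchings, by recursion along a well-order for which no notation is given.

## 2 Webs and waves in second-order arithmetic

### 2.1 Subsystems and coded $\omega$-models

We follow [13] for subsystems of second-order arithmetic, and reason in $\mathsf{ACA}_0$ unless another theory is named. We write $X+x$ for $X\cup\{x\}$ and $X-x$ for $X\setminus\{x\}$.

A *coded $\omega$-model* is a set $M$, viewed as the family of its columns $(M)_n$. We write $X\in M$ when $X$ is a column. Arithmetical formulas are absolute for $M$. A formula whose set quantifiers are restricted to $M$ is arithmetical in $M$, so it may be used in comprehension and induction.

**Proposition 2.1 (Collection, $\mathsf{ATR}_0$; [12], [13, Lemma VIII.4.19]).** *Every set belongs to a coded $\omega$-model $M$ of $\Sigma^1_1\text{-}\mathsf{AC}_0$. Thus $M$ satisfies $\mathsf{ACA}_0$ and, for arithmetical $\theta$ with parameters in $M$,*
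$$\forall n\,\exists Y\in M\ \theta(n,Y)\ \longrightarrow\ \exists Z\in M\ \forall n\ \theta(n,(Z)_n).$$

When a lemma says that we *obtain* an object from some data, it means that one fixed arithmetical formula defines the object from the data, and also determines which of the stated alternatives holds. Finite objects are always chosen by least code. In particular, an object obtained from data in $M$ belongs to $M$.

### 2.2 Webs and Menger pairs

A *web* is a tuple $\Gamma=(V,E,A,B)$, where $(V,E)$ is a loopless directed graph, $V\subseteq\mathbb N$ and $A,B\subseteq V$. Until Section 5, paths are finite, directed and without repeated vertices. A single vertex is a path, and disjoint means vertex-disjoint. An *$A$–$B$ path* meets $A$ exactly in its first vertex and $B$ exactly in its last.

**Definition 2.2 (Menger pairs).** A *Menger pair* is a set $\mathcal P$ of disjoint $A$–$B$ paths, together with a set $S$ that meets every $A$–$B$ path and consists of exactly one vertex from each member of $\mathcal P$. We call $S$ its *separator*.

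Edges entering $A$ or leaving $B$ lie on no $A$–$B$ path, so we delete them. Every path from $A$ to $B$ is then an $A$–$B$ path. We fix such a web for Sections 2–4.

### 2.3 Waves

The *boundary* of $R\subseteq V$ is
$$\partial R=\{v\in R : v\in B\text{ or } v\text{ has an out-neighbour outside }R\}.$$
Two properties are immediate. For the second, consider the last vertex of the path that lies in $R$.

- **(B1)** If $R\subseteq R'$ then $R\cap\partial R'\subseteq\partial R$.
- **(B2)** Every path from $R$ to $B$ meets $\partial R$.

The following is a version of Aharoni's waves in which a finite set of vertices has been withdrawn from use.

**Definition 2.3 (Waves and stranding).** Let $D\subseteq V$ be finite. A *$D$-wave* is a pair $(R,\mathcal W)$ such that:

- $R$, the *region*, is a subset of $V$ containing $A\cup D$;
- $\mathcal W=(W_v)_{v\in\partial R\setminus D}$ is a family of disjoint paths in $R\setminus D$, where $W_v$ runs from $A$ to $v$.

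A *wave* is an $\varnothing$-wave. A $D$-wave *strands* $s$ if some path in $R\setminus D$ from $A$ to $s$ is disjoint from all members of $\mathcal W$. Such a path is called *spare*.

These notions are arithmetical. The *trivial* $D$-wave has region $A\cup D$ and one-vertex paths. Every vertex of $\partial R\setminus D$ ends its own path, which gives:

- **(B3)** In a $D$-wave, $W_v$ meets $\partial R$ only in $v$. A stranded vertex lies in $R\setminus\partial R$.

**Example 2.4 (Stranding in the limit).** Let $A=\{a_0,a_1,\dots\}$ and $B=\{b_1,b_2,\dots\}$, with edges $a_ib_i$ and $a_0b_i$ for $i\ge1$. The set $R_n=A\cup\{b_1,\dots,b_n\}$ has boundary $\{a_0,b_1,\dots,b_n,a_{n+1},a_{n+2},\dots\}$. It is the region of a wave, which does not strand $a_0$. The union of the $R_n$ has boundary $B$, and the edges $a_ib_i$ make it a wave that does strand $a_0$. So it may take infinitely many waves together to strand one vertex. This is why we shall need collection.

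## 3 Two constructions on waves

Both lemmas of this section adapt standard tools of the theory of waves [1, 2, 6]. We need them to be arithmetical, and to keep track of a particular stranded vertex.

### 3.1 Limits

**Lemma 3.1 (Limits).** *Let $(R_n,\mathcal W_n)$, for $n=0,1,\dots$, be a finite or infinite sequence of $D_n$-waves, where $D_0\subseteq D_1\subseteq\cdots$. Put $R=\bigcup_n R_n$ and $D=\bigcup_n D_n$. Let $J$ be the set of vertices in $\partial R_0\setminus D_0$ that lie on no path of any $\mathcal W_n$ with $n\geq1$.*

*We obtain disjoint paths in $R\setminus D_0$, starting in $A$, with one ending at each vertex of $(\partial R\setminus D)\cup J$. In particular, the union of the regions of a sequence of waves is the region of a wave.*

*Proof.* The *level* of $v\in R$ is the least $n$ with $v\in R_n$. Write $R_{<n}=\bigcup_{i<n}R_i$. Call a vertex $v$ of level $n$ a *tip* if $v\in\partial R_n\setminus D_n$. Every vertex of $J$ is a tip, and so is every vertex of $\partial R\setminus D$, by (B1).

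Let $v$ be a tip of level $n$, and let $Q$ be the path of $\mathcal W_n$ ending in $v$. If $n=0$, the *segment* of $v$ is $Q$. If $n>0$, then $Q$ starts in $R_{<n}$ and ends outside it. Let $u$ be its last vertex in $R_{<n}$. The *segment* of $v$ is then the part of $Q$ after $u$, and we call $u$ the *parent* of $v$. The vertex $u$ has an out-neighbour outside $R_{<n}$, and $u\notin D_n$. Hence $u$ is a tip, of level below $n$.

The segment of a tip of level $n$ consists of vertices of level $n$ and avoids $D_n$. So distinct tips have disjoint segments: either their levels differ, or the segments lie on different paths of one $\mathcal W_n$.

Suppose that $u$ has a child of level $n$. By (B3) we have $u\notin\partial R_n$, so $u\notin B$ and all out-neighbours of $u$ lie in $R_n$. It follows that $u\notin\partial R$, and that $u$ has no child of level above $n$. Thus all children of $u$ have the same level. Since the paths of $\mathcal W_n$ are disjoint, $u$ has only one child.

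For a tip $v$, follow parents down to level $0$ and concatenate the segments. This gives a path in $R\setminus D_0$ from $A$ to $v$. As each tip has at most one child, the paths of distinct childless tips use different segments, and so are disjoint. We saw that vertices of $\partial R$ are childless. Vertices of $J$ are childless because every parent lies on a path of some $\mathcal W_n$ with $n\ge1$. ∎

### 3.2 Restoring a vertex

**Lemma 3.2 (Restoring a vertex).** *Let $y\in V\setminus(A\cup D)$. From a $(D+y)$-wave that strands $s$, we obtain either a $D$-wave whose region contains $y$, or a $D$-wave that strands $s$.*

*Proof.* Let $(R,\mathcal W)$ be the given wave, and let $P$ be a spare path from $a\in A$ to $s$. Put $U=R\setminus(D+y)$, and let $Z$ be the set of vertices on paths of $\mathcal W$. Form the usual residual digraph. Its vertices are $y^-$, and $v^-,v^+$ for $v\in U$. Its arcs are:

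- $v^-\to v^+$ for $v\in U\setminus Z$;
- $v^+\to v^-$ for $v\in Z$;
- $u^+\to v^-$ for $uv\in E$ with $u\in U$ and $v\in U+y$;
- $v^-\to u^+$ for each edge $uv$ of a path in $\mathcal W$.

Call a vertex *reached* if it is reachable from $a^-$. This is an arithmetical condition. We have:

$$\text{if } v^+\text{ is reached, then } v^-\text{ is reached and } v\notin\partial R. \tag{1}$$

For the first claim, if $v\in Z$ there is an arc $v^+\to v^-$, and otherwise the only arc into $v^+$ comes from $v^-$. For the second, a vertex $v\in U\cap\partial R$ ends a path of $\mathcal W$, so no arc enters $v^+$.

*Case 1: $y^-$ is reached.* A residual path from $a^-$ to $y^-$ meets finitely many paths of $\mathcal W$. Regard these as an integral flow in a finite network with unit vertex capacities. Augment along the residual path and decompose the new flow, discarding cycles. This replaces the finitely many paths by disjoint paths from their initial vertices and $a$ onto their final vertices and $y$.

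The new paths use only vertices of the replaced paths and of $(U\setminus Z)+y$, so they avoid the other members of $\mathcal W$. We now have disjoint paths in $R\setminus D$ from $A$ to all of $(\partial R\setminus(D+y))+y$. Those ending in $\partial R$ form a $D$-wave with region $R$, and $y\in R$.

*Case 2: $y^-$ is not reached.* Put
$$R'=A\cup D\cup\{v\in U: v^-\text{ is reached}\}.$$
Suppose that $v^+$ is reached. By (1), $v\in R'$, $v\notin B$, and all out-neighbours of $v$ lie in $R$. Any such out-neighbour $w\notin D$ has $w^-$ reached, so $w\ne y$ and $w\in R'$. Hence $v\in R'\setminus\partial R'$.

Now let $v\in\partial R'\setminus D$. If $v\in A$, assign to it the one-vertex path. Otherwise $v^-$ is reached and $v^+$ is not, so $v$ lies on some $Q\in\mathcal W$. Following the backward arcs, we see that $u^+$ is reached for every $u$ preceding $v$ on $Q$. So the initial part of $Q$ up to $v$ lies in $R'\setminus D$ and meets $\partial R'$ only in $v$. Assign this path to $v$.

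Each assigned path contains just one boundary vertex, so no $Q$ is used twice and the assigned paths are disjoint. They form a $D$-wave with region $R'$. Finally, $P$ lies in $U\setminus Z$ and starts at $a$, so $v^+$ is reached for every $v$ on $P$. Thus $P$ lies in $R'\setminus D$ and avoids both $Z$ and $\partial R'$. It is therefore still spare. ∎

## 4 Approximating the maximal wave

This section proves our main result.

**Theorem 4.1 (Menger).** *$\mathsf{ATR}_0$ proves that every countable web has a Menger pair. Over $\mathsf{RCA}_0$ this statement is equivalent to $\mathsf{ATR}_0$, and so is its version for undirected graphs.*

Fix a coded $\omega$-model $M$ of $\Sigma^1_1\text{-}\mathsf{AC}_0$ with $\Gamma\in M$. Given $M$, the argument takes place in $\mathsf{ACA}_0$.

### 4.1 The limit region and safe sets

Let $R^*$ be the union of the regions of all waves in $M$, and put $S^*=\partial R^*$. These sets are arithmetical in $M$, but need not belong to $M$. Note that $A\subseteq R^*$.

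We shall link the vertices of $S^*$ to $B$ one at a time. The vertices used so far will satisfy the following invariant.

**Definition 4.2 (Safe sets).** A finite set $D\subseteq V$ is *safe* if $D\cap R^*\subseteq S^*$ and no $D$-wave in $M$ strands a vertex of $S^*$.

Safety is arithmetical in $M$.

**Lemma 4.3 (Properties of safe sets).** *The empty set is safe. If $D$ is safe, then:*

1. *every vertex of $R^*$ lies in the region of a $D$-wave in $M$;*
2. *any two vertices of $S^*\setminus D$, possibly equal, lie on the boundary of the region of a single $D$-wave in $M$;*
3. *$D+a$ is safe for each $a\in S^*\setminus D$;*
4. *if $y\notin D\cup R^*$ and $D+y$ is not safe, then $y$ lies in the region of a $D$-wave in $M$.*

*Proof.* If a wave in $M$ with region $R$ strands $s$, then $s\in R\setminus\partial R$ by (B3). Since $R\subseteq R^*$, (B1) gives $s\notin S^*$. So $\varnothing$ is safe.

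For items 1 and 2, take a wave $(R,\mathcal W)\in M$ whose region contains the given vertices, using Lemma 3.1 if there are two. By (B1),
$$D\cap R\subseteq S^*\cap R\subseteq\partial R.$$
Hence, by (B3), $W_v$ avoids $D$ whenever $v\notin D$. Also $\partial(R\cup D)\setminus D\subseteq\partial R\setminus D$. So $R\cup D$, with the paths $W_v$ for $v\in\partial(R\cup D)\setminus D$, is a $D$-wave in $M$. This proves item 1. If a given vertex $s\in S^*\setminus D$ were outside $\partial(R\cup D)$, then $W_s$ would be spare, contradicting safety. This proves item 2.

For item 3, suppose that a $(D+a)$-wave $(R_1,\mathcal W_1)\in M$ strands $s\in S^*$. Then $s\notin D+a$ and $s\in R_1\setminus\partial R_1$. Neither $a$ nor $s$ lies on a path of $\mathcal W_1$. By item 2 there is a $D$-wave $(R_0,\mathcal W_0)\in M$ with $a,s\in\partial R_0$.

Apply Lemma 3.1 to these two waves, and put $R=R_0\cup R_1$. We have $a,s\in J$, so $M$ contains disjoint paths in $R\setminus D$ from $A$ to all of $(\partial R\setminus D)\cup\{a,s\}$. As $s\notin\partial R$ by (B1), they give a $D$-wave stranding $s$, a contradiction.

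For item 4, note that $(D+y)\cap R^*\subseteq S^*$ and $y\notin A$. So some $(D+y)$-wave in $M$ strands a vertex of $S^*$. Apply Lemma 3.2. Its second alternative is excluded because $D$ is safe. ∎

### 4.2 Extending safe sets by collection

Fix a safe set $F$ and a vertex $a\in S^*\setminus F$.

**Definition 4.4 (Probes).** A *probe* is a sequence $(x_0,\dots,x_k)$ of distinct vertices outside $F$ such that $x_0=a$ and each later $x_i$ is an out-neighbour of an earlier term. It is *good* if $x_1,\dots,x_k\notin R^*$ and $F\cup\{x_0,\dots,x_k\}$ is safe.

We identify a probe with its set of terms when convenient. Growing a tree from $a$, and combining waves for an increasing chain of deleted sets, is an idea from the combinatorial proofs, see [2]. Here it cannot be applied to good probes directly, since $M$ need not contain the set of them. The next proof replaces goodness by a condition that $M$ can decide.

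**Proposition 4.5 (Extension).** *Some good probe meets $B$.*

*Proof.* Suppose not. We construct in $M$ an $F$-wave that strands $a$.

*Collecting witnesses.* Let $\bar x=(x_0,\dots,x_k)$ be any probe that meets $B$. It is not good, whereas $(a)$ is good by Lemma 4.3(3). Take the least $i\geq1$ such that $(x_0,\dots,x_i)$ is not good. Then $D=F\cup\{x_0,\dots,x_{i-1}\}$ is safe. Apply Lemma 4.3(1) if $x_i\in R^*$, and Lemma 4.3(4) otherwise. In both cases $x_i$ lies in the region of a $D$-wave in $M$. We have shown:

> For every probe $(x_0,\dots,x_k)$ meeting $B$, there are $i\in\{1,\dots,k\}$ and an $(F\cup\{x_0,\dots,x_{i-1}\})$-wave in $M$ whose region contains $x_i$.

This statement mentions neither $R^*$ nor safety. Its matrix is arithmetical in $\Gamma$, $F$ and $a$. By collection, a single set in $M$ assigns such an index $i(\bar x)$, and such a wave, to every probe $\bar x$ meeting $B$. The assigned index need not be the one found above.

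Call a probe *blocked* if it is $(x_0,\dots,x_{i(\bar x)})$ for some probe $\bar x$ meeting $B$. Attach to it the wave assigned to the least such $\bar x$. The set of blocked probes and the attached waves are in $M$, and they have two properties:

- every probe meeting $B$ has a blocked initial segment, and $(a)$ is not blocked;
- the wave attached to a blocked probe $\bar z y$ is an $(F\cup\bar z)$-wave whose region contains $y$.

*Growing the tree.* The following recursion takes place in $M$. Let $y_1,y_2,\dots$ list every vertex infinitely often, and put $\bar z_1=(a)$. Given $\bar z_n$, put $D_n=F\cup\bar z_n$ and proceed as follows.

- If $\bar z_ny_n$ is a blocked probe, let $(R_n,\mathcal W_n)$ be the attached $D_n$-wave. Otherwise let it be the trivial $D_n$-wave.
- If $\bar z_ny_n$ is a probe that is not blocked, put $\bar z_{n+1}=\bar z_ny_n$. Otherwise put $\bar z_{n+1}=\bar z_n$.

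No $\bar z_n$ has a blocked initial segment. Hence $T=\bigcup_n\bar z_n$ is disjoint from $B$.

*Taking the limit.* Put $D_0=F$. By Lemma 4.3(2), choose an $F$-wave $(R_0,\mathcal W_0)\in M$ with $a\in\partial R_0$. Let $R=\bigcup_{n\ge0}R_n$. It contains $\bigcup_nD_n=F\cup T$.

Let $y\notin F\cup T$ be an out-neighbour of a vertex of $T$. For some sufficiently large $n$ we have $y_n=y$ and $\bar z_ny$ is a probe. Since $y\notin T$, this probe is blocked, and so $y\in R_n$. Thus all out-neighbours of $T$ lie in $R$. As $T\cap B=\varnothing$, we conclude that
$$T\cap\partial R=\varnothing .$$

For $n\geq1$ we have $a\in D_n$, so $a$ lies on no path of $\mathcal W_n$. Lemma 3.1 therefore gives, in $M$, disjoint paths in $R\setminus F$ from $A$ to $a$ and to every vertex of
$$\partial R\setminus(F\cup T)=\partial R\setminus F.$$
Since $a\in T$, it is not in $\partial R$. So we have an $F$-wave in $M$ that strands $a\in S^*$. This contradicts the safety of $F$. ∎

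### 4.3 Putting the paths together

**Theorem 4.6 (The limit boundary, $\mathsf{ACA}_0$).** *If $M$ is a coded $\omega$-model of $\Sigma^1_1\text{-}\mathsf{AC}_0$ containing $\Gamma$, then $S^*$ is the separator of a Menger pair.*

*Proof.* List the columns of $M$, replacing those that are not waves by the trivial wave. Lemma 3.1, applied outside $M$, gives a wave $(R^*,(W_s)_{s\in S^*})$.

Let $s_0<s_1<\cdots$ enumerate $S^*$, which may be finite or empty. We define safe sets $F_n$ with $F_n\cap R^*=\{s_0,\dots,s_{n-1}\}$, starting from $F_0=\varnothing$. Given $F_n$, apply Proposition 4.5 with $F=F_n$ and $a=s_n$. Take the least good probe meeting $B$, and add its terms to $F_n$ to form $F_{n+1}$. Goodness is arithmetical in $M$, uniformly in $F$ and $a$, so this recursion and the induction justifying it are available in $\mathsf{ACA}_0$.

Every term of a probe is reachable from its first term within the probe. So the $n$th probe contains a path $P_n$ from $s_n$ to $B$. This path avoids $F_n$, and hence all earlier $P_m$. It meets $R^*$ only in $s_n$.

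The concatenations $W_{s_n}P_n$ are therefore disjoint $A$–$B$ paths, and the $n$th meets $S^*$ exactly in $s_n$. By (B2), $S^*$ meets every $A$–$B$ path. ∎

*Proof of Theorem 4.1.* Proposition 2.1 and Theorem 4.6 give a Menger pair in $\mathsf{ATR}_0$. The undirected version follows from the directed one in $\mathsf{RCA}_0$, by directing each edge both ways. For a bipartite graph with sides $A$ and $B$, the undirected version is König's duality theorem. That theorem implies $\mathsf{ATR}_0$ over $\mathsf{RCA}_0$ [3]. ∎

Outside formal theories, we may take $M$ to consist of the sets hyperarithmetic in $\Gamma$, which satisfy $\Sigma^1_1\text{-}\mathsf{AC}_0$ by a theorem of Kreisel [9]. So approximants at ordinals recursive in $\Gamma$ already determine a separator.

**Corollary 4.7 (Hyperarithmetic waves suffice).** *For any countable web $\Gamma$, take the union of the regions of all waves hyperarithmetic in $\Gamma$. Its boundary is the separator of a Menger pair.*

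## 5 Perfect matchings

Graphs are now simple and undirected, and paths may be one-way infinite. For a matching $K$, write $V(K)$ for the set of matched vertices. We say that $K$ *covers* $X$ if $X\subseteq V(K)$.

A *$K$-alternating path* starts outside $V(K)$ and uses edges alternately outside and inside $K$. It is *augmenting* if it is infinite or ends at another vertex outside $V(K)$. An *obstruction* is a pair $(K,s)$, with $s\notin V(K)$, such that no $K$-augmenting path starts at $s$. In this language, Steffens' theorem [14] says that perfect matchings and obstructions are exact alternatives.

**Theorem 5.1 (Steffens).** *$\mathsf{ATR}_0$ proves that a countable graph has a perfect matching if and only if it has no obstruction. With the lower bound of [7], this statement is therefore equivalent to $\mathsf{ATR}_0$.*

Being an obstruction is a $\Pi^1_1$ property, so an obstruction in the sense of a model need not be a real one. We shall instead construct one by transfinite recursion, and use a model only to verify it.

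### 5.1 Obstructions and tight matchings

Call $K$ *tight* if every $K$-augmenting path is a single edge. This notion is essentially Steffens' independence.

Suppose that a matching $N$ covers $V(K)$ and that $t\in V(N)\setminus V(K)$. Then the component of $t$ in $K\cup N$ is a $K$-augmenting path. Conversely, switching $K$ along an augmenting path from $t$ gives a matching that covers $V(K)+t$. This yields:

- **(S1)** For $s\notin V(K)$, the pair $(K,s)$ is an obstruction iff no matching covers $V(K)+s$.
- **(S2)** $K$ is tight iff no matching covering $V(K)$ has an edge with exactly one end in $V(K)$. In that case any matching covering $V(K)$ can be changed to contain $K$, without changing its set of matched vertices.

For instance, in the underlying graph of Example 2.4 the matching $K=\{a_ib_i:i\ge1\}$ is tight, and $(K,a_0)$ is an obstruction.

**Lemma 5.2 (Trimming).** *From an obstruction $(K,s)$ of a graph $H$ we obtain an obstruction $(K',s)$ of $H$ with $K'$ tight.*

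*Proof.* Let $X$ be the set of vertices on finite $K$-alternating paths from $s$. Since none of these paths is augmenting, every vertex of $X-s$ is matched by $K$, and its partner lies in $X$. Let $K'$ consist of the edges of $K$ inside $X$, so that $V(K')=X-s$.

A $K'$-alternating path from $s$ is $K$-alternating. It therefore cannot be infinite or end outside $X$. So $(K',s)$ is an obstruction.

Suppose that $Q$ is a $K'$-augmenting path containing an edge of $K'$. Then $s$ is not an end of $Q$, so it is not on $Q$. Take a $K'$-alternating path from $s$ to a vertex of $V(K')$ on $Q$, and stop it at its first vertex $z$ on $Q$. The $K'$-edge at $z$ belongs to $Q$, so the path arrives at $z$ by an edge outside $K'$. Continue along $Q$, beginning with the $K'$-edge at $z$. This gives a $K'$-augmenting path from $s$, a contradiction. ∎

**Lemma 5.3 (Restoring a vertex).** *From an obstruction of $H-y$ we obtain either an obstruction of $H$, or a tight matching $C$ of $H$ such that $y\in V(C)$ and no matching of $H-y$ covers $V(C)-y$.*

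*Proof.* By Lemma 5.2 we may assume that the obstruction is $(K,s)$ with $K$ tight in $H-y$. Every $K$-augmenting path from $s$ in $H$ must end at $y$. Whether such a path exists is thus an arithmetical question. If there is none, $(K,s)$ is an obstruction of $H$.

Otherwise switch along one, obtaining a matching $C$ with $V(C)=V(K)+s+y$. By (S1), no matching of $H-y$ covers $V(C)-y$.

To see that $C$ is tight, let $N$ be a matching of $H$ covering $V(C)$. The component $P$ of $s$ in $K\cup N$ is augmenting, so it ends at $y$ and lies in $V(C)$. Switching $N$ along $P$ gives a matching of $H-y$ that covers $V(K)$. By (S2), this matching has no edge leaving $V(K)$. So every edge of $N$ meeting $V(C)$ lies either on $P$ or inside $V(K)$. Hence $C$ is tight, by (S2). ∎

**Lemma 5.4 (Unions).** *From a finite or infinite sequence $K_0,K_1,\dots$ of tight matchings of $H$, we obtain either a matching $L\supseteq K_0$ with $V(L)=\bigcup_nV(K_n)$, or an obstruction $(L,v)$ of $H$ with $L\supseteq K_0$.*

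*Proof.* Put $Y_n=\bigcup_{i<n}V(K_i)$, and let $K_n'$ consist of the edges of $K_n$ disjoint from $Y_n$. If no edge of any $K_n$ has exactly one end in $Y_n$, take $L=\bigcup_nK_n'$.

Otherwise take the least $n$ for which there is such an edge. Let $Z$ be the nonempty set of vertices outside $Y_n$ whose $K_n$-partner lies in $Y_n$, and choose $v\in Z$. The matching $L^-=\bigcup_{i<n}K_i'$ has $V(L^-)=Y_n$. It is tight by (S2), because a matching covering $Y_n$ covers $V(K_i)$ for each $i<n$. Put $L=L^-\cup K_n'$. We claim that $(L,v)$ is an obstruction.

For $z\in Z$, let $Q_z$ be the component of $z$ in $K_n\cup L^-$. This is an $L^-$-alternating path containing an edge of $L^-$, so it is not augmenting. Hence it is finite, stays in $Y_n$ after its first vertex, and ends outside $V(K_n)$.

Suppose that $N$ covers $V(L)+v$. By (S2) we may assume $L^-\subseteq N$. Consider the component of $v$ in $N\cup K_n$. On one side of $v$ it is $Q_v$. On the other side it starts with the $N$-edge at $v$ and runs outside $Y_n$, alternating between $N$ and $K_n'$. Since $N$ covers $V(K_n')$, there are three possibilities:

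- it continues forever;
- it ends, after an $N$-edge, outside $V(K_n)$;
- it arrives by an $N$-edge at some $z\in Z-v$, and continues as $Q_z$.

In each case the component, read from the far end of $Q_v$, is a $K_n$-augmenting path containing an edge of $K_n$. This contradicts the tightness of $K_n$. The claim follows by (S1). ∎

### 5.2 Lifting obstructions

All case distinctions in the last three lemmas are arithmetical, although the properties of their outputs are not. We can therefore combine them into a single operator.

**Proposition 5.5 (Lifting).** *There is an arithmetically defined operator $\Phi$ for which $\mathsf{ACA}_0$ proves the following. If $a$ is a vertex of $H$, and $O_b$ is an obstruction of $H-a-b$ for every neighbour $b$ of $a$, then $\Phi(H,a,(O_b)_b)$ is an obstruction of $H$.*

*Proof.* If $a$ has no neighbours, return $(\varnothing,a)$. Otherwise proceed in three steps.

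*Step 1.* For each $b$, apply Lemma 5.3 to $O_b$, with the graph $H-a$ and the vertex $b$. If every application gives a tight matching $C_b$, apply Lemma 5.4 to these matchings in $H-a$.

Suppose that this gives a matching $L$ covering every $V(C_b)$. Then return $(L,a)$. Indeed, a matching of $H$ covering $V(L)+a$ would contain some edge $ab$. Its other edges would cover $V(C_b)-b$ in $H-a-b$, which is impossible.

In every other case we have obtained an obstruction of $H-a$, and we continue.

*Step 2.* Apply Lemma 5.3 to this obstruction, with the graph $H$ and the vertex $a$. If the result is an obstruction of $H$, return it. Otherwise we have a tight matching $C$ of $H$ containing some edge $ab$.

*Step 3.* Put $H'=H-a-b$ and $C'=C\setminus\{ab\}$. Then $C'$ is tight in $H'$. Trim $O_b$ to an obstruction $(K,s)$ of $H'$ with $K$ tight, and apply Lemma 5.4 to the sequence $C',K$.

If this gives a matching $L\supseteq C'$ covering $V(K)$, then (S1) shows that $s\notin V(L)$ and that $(L,s)$ is an obstruction of $H'$. So in either alternative we have an obstruction $(L,v)$ of $H'$ with $C'\subseteq L$.

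Return $(L\cup\{ab\},v)$. A matching of $H$ covering $V(L)+a+b+v$ would cover $V(C)$, so by (S2) we could assume that it contains $C$. Removing $ab$ would then leave a matching of $H'$ covering $V(L)+v$, which is impossible. ∎

### 5.3 Recursion along the search tree

*Proof of Theorem 5.1.* A graph with a perfect matching has no obstruction, by (S1). Conversely, work in $\mathsf{ATR}_0$ and suppose that $G$ has no perfect matching.

Let $\mathcal T$ be the tree of finite sequences of disjoint edges in which each edge contains the least vertex missed by the earlier edges. A node covering all vertices, or an infinite branch, would be a perfect matching. Thus $\mathcal T$ is well-founded, and its Kleene–Brouwer ordering is a well-order.

For $\sigma\in\mathcal T$, let $G_\sigma$ be the nonempty graph left after deleting the vertices of $\sigma$, and let $a_\sigma$ be its least vertex. The children of $\sigma$ correspond to the neighbours $b$ of $a_\sigma$ in $G_\sigma$, and we write them as $\sigma b$. By arithmetical transfinite recursion there is a family of sets with
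$$O_\sigma=\Phi\bigl(G_\sigma,a_\sigma,(O_{\sigma b})_b\bigr)\qquad(\sigma\in\mathcal T).$$

A direct verification would use $\Pi^1_1$ transfinite induction, which we must avoid. Let $N$ be any set. By Proposition 2.1, take a coded $\omega$-model $M$ of $\mathsf{ACA}_0$ containing $G$, $N$ and the family $(O_\sigma)_\sigma$. Proposition 5.5 is a fixed theorem of $\mathsf{ACA}_0$, so it holds in $M$, and $\Phi$ is absolute for $M$. The statement
$$M\models\text{“}O_\sigma\text{ is an obstruction of }G_\sigma\text{”}$$
is arithmetical in $M$. By Proposition 5.5 it holds at $\sigma$ whenever it holds at all children of $\sigma$. So it holds at the root, by arithmetical transfinite induction.

The set at the root is therefore a pair $(K,s)$, with $K$ a matching of $G$ and $s\notin V(K)$. By (S1) in $M$, the set $N$ is not a matching covering $V(K)+s$. The pair does not depend on $N$, and $N$ was arbitrary. Hence $(K,s)$ is an obstruction of $G$. ∎

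The well-order used in this proof is computable from $G$, which gives an effective form of the theorem.

**Corollary 5.6 (Hyperarithmetic obstructions).** *A countable graph $G$ without a perfect matching has an obstruction hyperarithmetic in $G$.*

## 6 Conclusions

We have shown that the countable theorems of Menger and Steffens have exactly the strength of $\mathsf{ATR}_0$. In particular, Menger's theorem is equivalent over $\mathsf{RCA}_0$ to its bipartite case. Conservativity also identifies the arithmetical consequences of either theorem over $\mathsf{RCA}_0$: by [4], they are those of the predicative fixed-point theory $\widehat{\mathsf{ID}}_{<\omega}$.

The closest earlier argument is Simpson's proof of König's theorem [12], which also takes a union over an $\omega$-model and uses choice inside it. There it is enough to collect one witness for each neighbour of a vertex. The main new step here is Proposition 4.5, which collects witnesses for all probes. Compared with the setting of Das and Melgaard [5], collection has a more modest task. For them it shows that the union of the approximants is the fixed point. For us it shows only that finitely many vertices can always be withdrawn safely, and that is enough for a linkage. Shafer's reversal [11] explains why one should not expect full maximality in $\mathsf{ATR}_0$.

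Two related theorems seem natural candidates for the same method. One is Joó's intersection theorem for countable finitary matroids [8], whose proof also uses largest waves. The other is the existence, in every countable graph, of a matching with a maximal set of matched vertices. The latter implies $\Pi^1_1\text{-}\mathsf{CA}_0$ [7], and we do not know whether $\Pi^1_1\text{-}\mathsf{CA}_0$ proves it.
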